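\documentclass{lmcs}
\usepackage{amssymb}

\newcommand*{\acc}{\operatorname{acc}}
\newcommand*{\tp}{\operatorname{tp}}
\newcommand*{\true}{\mathsf{true}}
\newcommand*{\false}{\mathsf{false}}
\newcommand*{\calA}{\mathcal{A}}
\newcommand*{\calB}{\mathcal{B}}
\newcommand*{\frakA}{\mathfrak{A}}
\newcommand*{\bbT}{\mathbb{T}}
\newcommand*{\PSet}{\mathcal{P}}
\newcommand*{\eps}{\varepsilon}

\keywords{infinite trees, regular languages, alternation hierarchy, topological complexity, tree algebras}

\begin{document}
\title{Co-Analytic Regular Tree Languages of Arbitrary Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the alternating index of a regular language of infinite trees is not
determined by its topological complexity. From every regular language we construct a
co-analytic one that has the same index, provided that at least three priorities are involved.
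It follows that the alternation hierarchy of the $\mu$-calculus is strict within a single
Wadge degree. We also obtain an analytic regular language that no B\"uchi automaton recognises.
\end{abstract}

\maketitle

\section{Introduction}

The main reason to develop an algebraic theory of infinite trees is the wish to
characterise fragments of monadic second-order logic. The regular tree algebras of
Blumensath~\cite{Blumensath20} provide a setting for this task, since they give every
regular language a syntactic algebra with finitely many elements of each arity.
Among the most studied fragments are the levels of the alternation hierarchy of the
$\mu$-calculus. A language belongs to such a level if it is recognised by an alternating
parity automaton whose priorities come from a given interval~$I$, called its \emph{index.}
The hierarchy is strict~\cite{Lenzi96,Bradfield98,Bradfield99,Arnold99};
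see~\cite{KuperbergNPS26} for a recent discussion of the associated decision problems.

The standard way to show that a language does \emph{not} have index~$I$ is topological.
Every language of index~$I$ is a continuous preimage of the set~$W_I$ of all parity games
with priorities in~$I$ that are won by the first player. The sets~$W_I$ form a strict
hierarchy with respect to continuous reductions~\cite{ArnoldNiwinski07}, which corresponds
to the finite levels of Kolmogorov's hierarchy of $\mathcal R$-sets~\cite{GogaczMMS17}.
For instance, every language recognised by a B\"uchi automaton is analytic.
This raises the question of the converse. Does every regular language that is a continuous
preimage of~$W_I$ have index~$I$? In particular, is every analytic regular language
recognised by a B\"uchi automaton?

Many results point to a positive answer. Automata-theoretic and topological complexity
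have been matched for deterministic languages~\cite{NiwinskiWalukiewicz03,Murlak08},
for languages of game automata~\cite{FacchiniMS16}, and for the second level of the
Borel hierarchy~\cite{CavallariMS17}. A~B\"uchi language is Borel precisely when it is definable
in weak monadic second-order logic~\cite{SkrzypczakWalukiewicz16}. Low topological classes
also have algebraic characterisations~\cite{BojanczykCPS19}. The typical proof exhibits a
finite pattern whose presence yields a continuous reduction from a hard set and whose absence
yields a simple automaton. To our knowledge, no regular language was known for which
the converse fails. (The situation is different for \emph{non-deterministic} automata,
where deterministic languages already exhaust the hierarchy~\cite{Niwinski86}. But these
languages are all recognised by alternating co-B\"uchi automata.)

In this article we show that the converse fails for every index with at least two priorities,
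and that the gap is unbounded. Given a regular language~$K$, we construct a \emph{co-analytic}
regular language~$K^*$ that has the same indices as~$K$, with the necessary exception of the
B\"uchi index (Theorem~\ref{Thm: main}). Thus, every level of the alternation hierarchy with
three or more priorities contains a co-analytic language that does not belong to the dual level.
These languages are all continuously reducible to each other. Furthermore, there is an
analytic regular language that is not B\"uchi. Consequently, no characterisation of a level of
the hierarchy with two or more priorities, algebraic or otherwise, can obtain all of its lower
bounds from continuous reductions.

A tree in~$K^*$ is a tree in~$K$ together with an encoding of an accepting run.
The run is not written in the labels. It is given by the values of auxiliary subtrees,
which in turn encode runs, and so on. The idea of letting auxiliary subtrees dictate the choices
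of the winner also appears in Skrzypczak's construction of unambiguous languages of high
index~\cite{Skrzypczak18}, where it is used to produce languages that are topologically hard.
We add a one-sided well-foundedness condition that has the opposite effect: it makes all the runs
hyperarithmetical in the input, so that a theorem of Kleene applies.
The lower bound cannot be topological, so we prove it by an argument in a finite algebra of profiles,
similar to the one used in~\cite{Blumensath20} to recognise regular languages.

Section~\ref{Sect: automata} fixes notation and recalls the results we use.
In Section~\ref{Sect: certified} we define~$K^*$, state the main theorem, and construct
automata for~$K^*$. Its topological complexity is determined in Section~\ref{Sect: topology},
and the lower bound on its index is proved in Section~\ref{Sect: lower bound}.
Finally, Section~\ref{Sect: consequences} derives the consequences for the alternation
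hierarchy and for regular tree algebras.

\section{Automata and topology}
\label{Sect: automata}

We consider finite and infinite trees over a finite ranked alphabet.
The successors of a vertex are named by \emph{directions} from a finite set that depends
on its label, and we identify a vertex with the word of directions leading to it.
A \emph{binary tree} over~$\Sigma$ is a function $s : \{0,1\}^* \to \Sigma$.
Larger arities are only a convenience (see Appendix~\ref{App: binary}).

A \emph{term} is a possibly infinite tree in which some leaves, but not the root, are labelled
by variables. A variable may occur any number of times. For a term $s(x,y)$, we write $s(t,t')$
for the result of replacing every~$x$ by~$t$ and every~$y$ by~$t'$.
The trees over a given alphabet form a compact metric space where two trees are close if they
agree up to a large depth. Substitution into a term is a contraction. Hence,
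every finite system of equations $t_i = s_i(t_0,\dots,t_{n-1})$, for $i < n$, has a unique solution.

An infinite sequence of numbers from a finite set satisfies the \emph{parity condition} if the
largest number occurring infinitely often is even.

\begin{defi}
(a) An \emph{index} is a finite interval $I \subseteq \omega$ with at least two elements.
Its \emph{dual} is $\bar I := \{\, k+1 \mid k \in I \,\}$.
We do not distinguish between indices that differ by an even shift.
We call $\{1,2\}$ the \emph{B\"uchi index} and $\{0,1\}$ the \emph{co-B\"uchi index.}

(b) An \emph{(alternating) automaton of index~$I$} is a tuple
$\calA = \langle Q,\Sigma,\delta,q_0,\Omega\rangle$ with a finite set~$Q$ of states,
an initial state~$q_0$, a priority function $\Omega : Q \to I$, and a transition
function~$\delta$. For $q \in Q$ and $a \in \Sigma$, the value $\delta(q,a)$ is a positive
boolean combination of $\true$, $\false$, and pairs $(d,q')$ where $d$~is a direction of~$a$
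and $q' \in Q$.

(c) The \emph{acceptance game} on a tree~$t$ is played by \emph{Automaton} and \emph{Pathfinder.}
At a vertex~$v$ in state~$q$ they evaluate $\delta(q,t(v))$, with Automaton resolving the disjunctions
and Pathfinder the conjunctions. Automaton wins on reaching $\true$ and he loses on reaching $\false$.
On reaching $(d,q')$, the game continues at~$vd$ in state~$q'$.
Automaton wins an infinite play if the priorities of its states satisfy the parity condition.

We denote by $\acc(t)$ the set of all states from which Automaton has a winning strategy at the
root of~$t$. The automaton \emph{accepts}~$t$ if $q_0 \in \acc(t)$.
A language \emph{has index~$I$} if it is recognised by an automaton of index~$I$.
\end{defi}

Alternating automata recognise exactly the regular languages, and they can effectively be
translated into non-deterministic parity automata~\cite{MullerSchupp95,Thomas97}.
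The languages of index~$I$ are closed under finite unions and intersections,
and their complements have index~$\bar I$.
A language is \emph{unambiguous} if it is recognised by a non-deterministic parity automaton
that has at most one accepting run on each input.

A binary tree whose vertices are labelled by one of two players and by a priority from~$I$
describes a parity game. Let $W_I$~be the set of those trees where the first player wins.
This language has index~$I$, and every language of index~$I$ is a continuous preimage of
it~\cite{ArnoldNiwinski07}. We use the strictness of the hierarchy in the following form.

\begin{thm}[Bradfield~\cite{Bradfield99}, Arnold~\cite{Arnold99}]\label{Thm: strictness}
The language~$W_I$ does not have index~$\bar I$.
\end{thm}

A set of trees is \emph{analytic} if it is a projection of a Borel set, and \emph{co-analytic}
if its complement is analytic. A co-analytic set is \emph{complete} if every co-analytic subset
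of a zero-dimensional Polish space is a continuous preimage of it. The standard example is the set
of all prefix-closed $S \subseteq \omega^*$ without an infinite branch~\cite{Kechris95}.
Any two complete sets are continuous preimages of each other, that is, they have the same
\emph{Wadge degree.}

We also need the effective versions of these notions~\cite{Moschovakis09}, for which we code
vertices by natural numbers. A relation is~$\Pi^1_1$ if it is defined by an arithmetical formula
preceded by a universal quantifier over subsets of~$\omega$. Such relations are co-analytic, and they
are closed under conjunction, disjunction, number quantifiers, and universal set quantifiers.
A set $Y \subseteq \omega$ is~$\Delta^1_1(t)$ if both $Y$ and its complement
are~$\Pi^1_1$ with the parameter~$t$.

\begin{thm}[Kleene, see Theorem~4D.3 of~\cite{Moschovakis09}]\label{Thm: Kleene}
If $R(t,u,Y)$ is a $\Pi^1_1$ relation between a tree~$t$, a number~$u$, and a set $Y \subseteq \omega$,
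then the relation
\begin{align*}
  \text{`there is some } Y \in \Delta^1_1(t) \text{ with } R(t,u,Y)\text{'}
\end{align*}
is also\/~$\Pi^1_1$.
\end{thm}

\section{Certified trees}
\label{Sect: certified}

Throughout Sections \ref{Sect: certified}--\ref{Sect: lower bound} we fix a regular language~$K$
of binary trees over an alphabet~$\Sigma$. Let $K_+ := K$ and let $K_-$~be its complement.
For each \emph{sign} $\eps \in \{+,-\}$, we can compute a non-empty finite set~$C_\eps$ and an
$\omega$-regular language $B_\eps \subseteq (\Sigma \times C_\eps \times \{0,1\})^\omega$ with the
following property. A tree~$s$ belongs to~$K_\eps$ if, and only if, there is a labelling
$\varrho : \{0,1\}^* \to C_\eps$ such that
\begin{align*}
  \bigl\langle s(d_0\dots d_{n-1}),\ \varrho(d_0\dots d_{n-1}),\ d_n\bigr\rangle_{n<\omega} \in B_\eps\,,
  \quad\text{for every branch } d_0d_1\dots\,.
\end{align*}
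(Take a non-deterministic automaton for~$K_\eps$, let $\varrho$ label each vertex by a transition,
and let $B_\eps$ state that these transitions form an accepting run.)
We call such a labelling an \emph{$\eps$-witness} for~$s$.
We assume that $C_+$, $C_-$, and $\{0,1\}$ are pairwise disjoint, and we set $C := C_+ \cup C_-$.

In order to store a witness, we give each vertex one additional successor for every $c \in C$.
Let $\widehat\Sigma$~be the ranked alphabet that consists of the letters of~$\Sigma$, each with the
directions $\{0,1\} \cup C$, and of a letter~$\bot$ of arity~$0$.

\begin{defi}
Let $t$~be a tree over~$\widehat\Sigma$.

(a) A \emph{guard} is a vertex of the form~$vc$ with $c \in C$.
A \emph{head} is a guard or the root. The tree is \emph{well-formed} if every leaf is a head.

(b) Suppose that $t$~is well-formed. The \emph{core} of a head~$u$ that is not a leaf is the
binary tree $v \mapsto t(uv)$, for $v \in \{0,1\}^*$.
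A head is \emph{positive} if it is not a leaf and its core belongs to~$K$.
All other heads, including the leaves, are \emph{negative.}
The \emph{sign} of~$t$ is that of its root.
\end{defi}

A witness is now encoded by marking the chosen element of~$C_\eps$ with a negative guard
and all other elements of~$C_\eps$ with positive ones.

\begin{defi}
Let $t$~be well-formed and let $Y$~be a set of heads that contains all leaves.
Set $\eps(u) := -$, for $u \in Y$, and $\eps(u) := +$, for the other heads.
We call~$Y$ a \emph{certificate} for~$t$ if every head~$u$ that is not a leaf satisfies the
following conditions.
\begin{enumerate}
\item[(C1)] For every $v \in \{0,1\}^*$, there is exactly one $c \in C_{\eps(u)}$ with $uvc \in Y$.
  We denote this element by $\varrho_u(v)$ and we call the guard $uvc$ a \emph{support} of~$u$.
\item[(C2)] The labelling~$\varrho_u$ is an $\eps(u)$-witness for the core of~$u$.
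\item[(C3)] There is no infinite sequence $u = u_0,u_1,u_2,\dots$ where each $u_{i+1}$ is a support of~$u_i$.
\end{enumerate}
The language~$K^*$ consists of all well-formed trees that have a certificate not containing the root.
\end{defi}

By~(C2), the only possible certificate is the set of negative heads. Whenever we say that a head
satisfies (C1), (C2), or~(C3) without mentioning~$Y$, we mean this set.
Note the asymmetry in the definition: descending through supports must terminate,
while there is no such restriction for the other guards.
The following theorem is the main result of this article.

\begin{thm}\label{Thm: main}
Let $K$~be a regular language of binary trees and $I$~an index.
\begin{enumerate}
\item[(a)] The language~$K^*$ is regular and unambiguous. An automaton for it can be computed from one for~$K$.
\item[(b)] If $K$ has index~$I$ and $I$~is not the B\"uchi index, then $K^*$ has index~$I$.
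\item[(c)] The language~$K^*$ is co-analytic. It is complete if $K_+$~and~$K_-$ are non-empty.
\item[(d)] If $K^*$ has index~$I$, then so has~$K$.
\end{enumerate}
\end{thm}

We prove the first two parts here. The other two are the topic of
Sections \ref{Sect: topology}~and~\ref{Sect: lower bound}.

\begin{proof}[Proof of Theorem~\ref{Thm: main}\,(a)]
A non-deterministic automaton guesses, at each vertex, which of its guards belong to~$Y$.
Along a branch it can remember the value $\eps(u)$ for the last head~$u$.
Well-formedness, the requirement that $Y$~contains the leaves, and~(C1) are then local conditions.
Condition~(C2) states that every branch which eventually stays in one core yields a word in the
corresponding language~$B_\eps$, and (C3)~states that no branch runs through an infinite chain of supports.
Both are $\omega$-regular properties of branches, so they can be checked by running a deterministic
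parity automaton along every branch. The accepting runs of the resulting tree automaton
correspond bijectively to the certificates that do not contain the root. Hence, there is at most one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: main}\,(b)]
As $I$~is not the B\"uchi index, we may assume that $0,1 \in I$ after shifting it, except that
$I$~may then start at~$-1$, which does no harm.
The set of well-formed trees has index~$I$. So it is sufficient to construct an automaton that is
correct on such trees.

Fix an automaton of index~$I$ for~$K$, with initial state~$q_+$. If we let it reject~$\bot$,
Automaton wins from~$q_+$ precisely at the positive heads.
For each sign~$\eps$, let $\calB_\eps$~be a non-deterministic B\"uchi automaton for the
\emph{complement} of~$B_\eps$, with initial state~$i_\eps$ and transition function~$\Delta_\eps$.
We add to the automaton for~$K$ the states $e$, $h_\eps$, $s_\eps$, and the states~$b$ of~$\calB_\eps$,
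for both signs. The states~$h_\eps$ and the final states of~$\calB_\eps$ have priority~$1$, and the
other new states have priority~$0$. For $a \in \Sigma$, we set
\begin{align*}
  \delta(h_\eps,a) &:= \delta(s_\eps,a) \land \delta(i_\eps,a)\,, \\
  \delta(s_\eps,a) &:= (0,s_\eps) \land (1,s_\eps) \land
     \bigvee_{c \in C_\eps} \Bigl[(c,h_-) \land \bigwedge_{c' \in C_\eps \setminus \{c\}} (c',q_+)\Bigr]\,, \\
  \delta(b,a) &:= \bigwedge_{c \in C_\eps}
     \Bigl[(c,q_+) \lor \bigwedge_{d < 2}\ \bigwedge_{b' \in \Delta_\eps(b,\langle a,c,d\rangle)} (d,b')\Bigr]\,, \\
  \delta(e,a) &:= \bigwedge_{d \in \{0,1\} \cup C} (d,e) \land \bigwedge_{c \in C} \bigl[(c,h_+) \lor (c,h_-)\bigr]\,.
\end{align*}
On the letter~$\bot$, the transition is $\true$ for $e$~and~$h_-$, and $\false$ for the other states.
We claim that $t \in K^*$ if, and only if, $e,h_+ \in \acc(t)$. This condition has index~$I$.

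$(\Rightarrow)$ Automaton plays as follows. In state~$e$ he sends to each guard the state~$h_\eps$
corresponding to its sign. In state~$s_\eps$ at a vertex~$uv$ of the core of~$u$, he chooses $c = \varrho_u(v)$.
In a state of~$\calB_\eps$, he chooses $(c,q_+)$ if Pathfinder has selected some $c \neq \varrho_u(v)$,
and the other disjunct otherwise. Then $q_+$~is only sent to positive heads, from where Automaton wins,
and $h_\eps$~only to heads of sign~$\eps$.
A play that stays in~$e$ or in~$s_\eps$ is won. A play that stays in~$\calB_\eps$ describes a run on a word
in~$B_\eps$, by~(C2). So it contains only finitely many final states and it is won as well.
Any other infinite play would follow an infinite chain of supports, which is excluded by~(C3).

$(\Leftarrow)$ It is sufficient to prove that, if Automaton wins from~$h_\eps$ at a head~$u$, then
$u$~has sign~$\eps$ and it is a leaf or it satisfies (C1)--(C3).
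Fix a winning strategy. No play consistent with it visits~$h_-$ infinitely often.
Hence, we can use well-founded induction on the partial plays that end in $h_+$~or~$h_-$.

For leaves, the claim is clear. Otherwise, for every $v \in \{0,1\}^*$, the strategy chooses
in state~$s_\eps$ at the vertex~$uv$ some element $\varrho(v) \in C_\eps$.
By inductive hypothesis, the guard $uv\varrho(v)$ is negative and no infinite chain of supports starts there.
The guards $uvc'$ with $c' \in C_\eps \setminus \{\varrho(v)\}$ are positive.
If $\varrho$ were not an $\eps$-witness for the core of~$u$, there would be a branch whose word is
accepted by~$\calB_\eps$. Pathfinder could follow this branch and an accepting run, always selecting $c = \varrho(v)$.
As the corresponding guards are negative, Automaton would lose with either disjunct.
So $\varrho$~is an $\eps$-witness. Consequently, $u$~has sign~$\eps$ and it satisfies (C1)--(C3).
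\end{proof}

In the next two sections we will build trees from terms that encode a single witness.

\begin{defi}\label{Def: witness terms}
Let $\varrho$~be an $\eps$-witness for a binary tree~$s$. The term $s_\varrho(x,y)$ over~$\widehat\Sigma$
has the core~$s$, and each guard~$vc$, for $v \in \{0,1\}^*$ and $c \in C$, is labelled by a variable:
\begin{itemize}
\item if $\eps = -$, we use~$x$ for $c = \varrho(v)$ and $y$~for all other~$c$;
\item if $\eps = +$, we use~$y$ for $c \in C_+ \setminus \{\varrho(v)\}$ and $x$~for all other~$c$.
\end{itemize}
We call $s_\varrho$ a \emph{negative term} in the first case and a \emph{positive term} in the second one.
\end{defi}

If we replace each occurrence of~$x$ by a negative tree and each occurrence of~$y$ by a positive one,
we obtain a tree of sign~$\eps$ whose root satisfies (C1) and~(C2).
All supports of the root are occurrences of~$x$. In a negative term, every occurrence of~$x$ is a support.

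\section{Topological complexity}
\label{Sect: topology}

At first sight, membership in~$K^*$ involves an existential quantifier over the certificate.
The purpose of Condition~(C3) is to make this quantifier harmless.

\begin{prop}\label{Prop: co-analytic}
The language~$K^*$ is\/~$\Pi^1_1$.
\end{prop}
\begin{proof}
Well-formedness is arithmetical, so we only consider well-formed trees~$t$.
For a head~$u$ and a sign~$\eps$, let $V_\eps(t,u)$ be the statement that
\begin{itemize}
\item $u$~is a leaf and $\eps = -$, or
\item $u$~is not a leaf and its core has an $\eps$-witness that belongs to $\Delta^1_1(t)$.
\end{itemize}
Since $\omega$-regular languages are arithmetical, being a witness is a $\Pi^1_1$ property.
By Theorem~\ref{Thm: Kleene}, the relations $V_+$~and~$V_-$ are~$\Pi^1_1$.
Furthermore, $V_\eps(t,u)$ implies that $u$~has sign~$\eps$.

Suppose that $t$~has a certificate~$Y$. We claim that $V_{\eps(u)}(t,u)$ holds for every head~$u$.
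By~(C3) we may assume that the claim holds for all supports of~$u$, and we may also assume that
$u$~is not a leaf. Let $v \in \{0,1\}^*$ and $c \in C_{\eps(u)}$.
If $c = \varrho_u(v)$, the guard~$uvc$ is a support and $V_-(t,uvc)$ holds.
Otherwise, this guard is positive and $V_-(t,uvc)$ fails. Therefore,
\begin{align*}
  \varrho_u(v) = c &\quad\iff\quad V_-(t,uvc)\,, \\
  \varrho_u(v) \neq c &\quad\iff\quad V_-(t,uvc') \text{ for some } c' \in C_{\eps(u)} \setminus \{c\}\,.
\end{align*}
Hence, $\varrho_u \in \Delta^1_1(t)$, and the claim follows by~(C2).

Consequently, a head~$u$ belongs to~$Y$ if, and only if, $V_-(t,u)$ holds, and it does not belong
to~$Y$ if, and only if, $V_+(t,u)$ holds. Thus $Y \in \Delta^1_1(t)$, and we have shown that
\begin{align*}
  t \in K^* \quad\iff\quad
  \text{some } Y \in \Delta^1_1(t) \text{ is a certificate for } t \text{ not containing the root.}
\end{align*}
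Condition~(C1) is arithmetical in $t$~and~$Y$, while (C2) and~(C3) are~$\Pi^1_1$.
A second application of Theorem~\ref{Thm: Kleene} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: main}\,(c)]
It remains to prove completeness. As $K_+$~and~$K_-$ are non-empty, there exist a positive term $a(x,y)$
and a negative term $b(x,y)$. The solution~$P$ of the equation $P = a(\bot,P)$ belongs to~$K^*$.
Enumerate the infinitely many occurrences of~$x$ in~$b$.
For a prefix-closed set $S \subseteq \omega^*$, we define a negative tree $N(S)$ by corecursion.
We set $N(\emptyset) := \bot$. For $S \neq \emptyset$, we obtain $N(S)$ from~$b$ by replacing
$y$ by~$P$ and the $n$-th occurrence of~$x$ by $N(\{\, w \mid nw \in S \,\})$.

Each vertex of $N(S)$ depends on only finitely many membership questions about~$S$.
So the map $S \mapsto a(N(S),P)$ is continuous. Every head of $a(N(S),P)$ that is not a leaf
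satisfies (C1) and~(C2), and there is an infinite chain of supports if, and only if, $S$~has an infinite branch.
Hence, $a(N(S),P) \in K^*$ if, and only if, $S$~has no infinite branch.
\end{proof}

\section{The lower bound}
\label{Sect: lower bound}

We will prove a statement that is slightly stronger than Theorem~\ref{Thm: main}\,(d).
The automaton need not check the certificate at all. It only has to distinguish the trees in~$K^*$
from the negative ones.

\begin{thm}\label{Thm: lower bound}
Suppose that $K$~does not have index~$I$. Every automaton of index~$I$ that accepts all trees
in~$K^*$ also accepts some well-formed negative tree.
\end{thm}

For the rest of this section we fix an automaton
$\calA = \langle Q,\widehat\Sigma,\delta,q_0,\Omega\rangle$ of index~$I$.
The proof has three steps. First, we find a negative core that $\calA$~mistakes for a positive one,
provided that certain guards can be treated as both positive and negative.
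Then we use a pumping argument to construct a suitable tree in~$K^*$.
Finally, we turn it into a negative tree that contains such two-faced guards.

\begin{defi}
Let $s$~be a term with variables in~$X$. We consider plays of the acceptance game that start at
the root of~$s$, and we stop them when they reach a variable.

(a) The \emph{outcome} of a stopped play is the triple $\langle \xi,q',k\rangle$ consisting of the
variable~$\xi$ it has reached, the state~$q'$ at this vertex, and the largest priority~$k$ of the preceding states.

(b) A \emph{profile} is a set $D \subseteq X \times Q \times I$. A strategy of Automaton
\emph{achieves}~$D$ from the state~$q$ if every play that starts in~$q$ and is consistent with the strategy
either is won by him without reaching a variable, or it has an outcome in~$D$.

(c) The \emph{type} $\tp(s)$ is the set of all pairs $\langle q,D\rangle$ such that some strategy
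achieves~$D$ from~$q$.
\end{defi}

For fixed~$X$, there are only finitely many types.
Note also that $q \in \acc(s(t,t'))$ if, and only if, Automaton can achieve from~$q$ the profile
\begin{align*}
  \bigl(\{x\} \times \acc(t) \times I\bigr) \cup \bigl(\{y\} \times \acc(t') \times I\bigr)\,.
\end{align*}
In particular, $\acc(s(t,t'))$ depends only on~$s$, $\acc(t)$, and $\acc(t')$.

For a binary tree~$g$ over~$\Sigma$, let $g^\sharp(x,z)$ be the term with core~$g$ where the guard~$vc$ is
labelled by~$x$ if $c \in C_-$, and by~$z$ if $c \in C_+$. This term does not encode a witness.
We think of~$z$ as a guard that Automaton may regard as either $x$~or~$y$.
Accordingly, for a profile~$D$ over $\{x,y\}$, we set
\begin{align*}
  D^\sharp := \{\, \langle x,q,k\rangle \mid \langle x,q,k\rangle \in D \,\}
     \cup \{\, \langle z,q,k\rangle \mid \langle x,q,k\rangle \in D \text{ or } \langle y,q,k\rangle \in D \,\}\,.
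\end{align*}

\begin{lem}\label{Lem: mistake}
If $K$~does not have index~$I$, there are a positive term~$a$ and a tree $g \in K_-$ such that
\begin{align*}
  \langle q,D\rangle \in \tp(a) \quad\text{implies}\quad \langle q,D^\sharp\rangle \in \tp(g^\sharp)\,.
\end{align*}
\end{lem}
\begin{proof}
For a state~$q$ and a profile~$D$, let
\begin{align*}
  S_{q,D} := \{\, g \mid \langle q,D^\sharp\rangle \in \tp(g^\sharp) \,\}\,.
\end{align*}
This language has index~$I$. An automaton for it simulates~$\calA$ from the state~$q$, with the same priorities,
and it records the largest priority~$k$ seen so far. It replaces each pair $(c,q')$ with $c \in C$
by the truth value of $\langle x,q',k\rangle \in D^\sharp$ if $c \in C_-$,
and by that of $\langle z,q',k\rangle \in D^\sharp$ if $c \in C_+$.
As there are only finitely many types, it follows that the language
\begin{align*}
  S := \bigcup_{a \text{ a positive term}}\ \bigcap_{\langle q,D\rangle \in \tp(a)} S_{q,D}
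\end{align*}
has index~$I$ as well.

We claim that $K \subseteq S$. Given $s \in K$, choose a $+$-witness~$\varrho$ and set $a := s_\varrho$.
The terms $a$~and~$s^\sharp$ differ only in their variables. At guards in a direction from~$C_-$ both use~$x$.
At the other guards, $a$~uses $x$~or~$y$ while $s^\sharp$~uses~$z$.
Hence, a strategy that achieves~$D$ on~$a$ achieves~$D^\sharp$ on~$s^\sharp$. This shows that $s \in S$.

Since $K$~does not have index~$I$, there is some $g \in S \setminus K$.
\end{proof}

The second step is a pumping argument. We would like to have a negative tree~$N$ and a positive tree~$P$ with
$N = b(N,P)$ and $P = a(N,P)$. But the solution of these equations violates~(C3).
The next lemma provides a substitute that the automaton cannot tell apart from a solution,
up to counting modulo some number~$p$.

\begin{lem}\label{Lem: pumping}
Let $a$~be a positive term and $b$~a negative one.
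There exist a number $p \geq 1$ and well-formed trees $N_i,P_i,R_i$, for $i \in \mathbb{Z}/p\mathbb{Z}$, such that
\begin{align*}
  N_{i+1} = b(R_i,P_i)\,,\quad
  P_{i+1} = a(N_i,P_i)\,,\quad
  \acc(R_i) = \acc(N_i)\,,\quad\text{and}\quad
  P_i \in K^*.
\end{align*}
\end{lem}
\begin{proof}
Set $n := 4^{|Q|}$, $p := n!$, and $m := (n+1)p$. Let $N'_0 := \bot$ and let $N'_j,P'_j$, for $1 \leq j \leq m$,
be the solution of the following system of equations, where $0 \leq j < m$:
\begin{align*}
  N'_{j+1} &= b(N'_j,P'_j)\,, & P'_{j+1} &= a(N'_j,P'_j)\,, &&\text{if $p$ does not divide $j$,} \\
  N'_{j+1} &= b(N'_j,P'_m)\,, & P'_{j+1} &= a(N'_m,P'_m)\,, &&\text{if $p$ divides $j$.}
\end{align*}
The trees~$N'_j$ are negative, the trees~$P'_j$ are positive, and each of their heads is the root of a copy of
one of these trees. By the remark after Definition~\ref{Def: witness terms}, all heads that are not leaves satisfy
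(C1) and~(C2). Every support is the root of some~$N'_j$, and the supports of the root of~$N'_{j+1}$ are roots of~$N'_j$.
So (C3) holds and $P'_j \in K^*$.

We claim that $\acc(N'_{m-p}) = \acc(N'_m)$. Let $\alpha,\beta : \PSet(Q)^2 \to \PSet(Q)$ be functions with
\begin{align*}
  \acc(a(t,t')) = \alpha(\acc(t),\acc(t'))
  \quad\text{and}\quad
  \acc(b(t,t')) = \beta(\acc(t),\acc(t'))\,,
\end{align*}
for all $t,t'$. Set $E := \acc(N'_m)$ and $F := \acc(P'_m)$, and define
\begin{align*}
  \vartheta(X,X') &:= \langle \beta(X,X'),\ \alpha(X,X')\rangle\,, \\
  H(X) &:= \text{the first component of } \vartheta^{p-1}\bigl(\beta(X,F),\ \alpha(E,F)\bigr)\,.
\end{align*}
According to our equations,
\begin{align*}
  \acc(N'_{(l+1)p}) = H\bigl(\acc(N'_{lp})\bigr)\,, \quad\text{for } l \leq n\,,
\end{align*}
and the pair $\langle E,F\rangle$ belongs to the range of~$\vartheta^{p-1}$.
The function~$\vartheta$ acts on a set of size $n \leq p-1$. So this pair lies on a cycle of~$\vartheta$.
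The length of the cycle divides~$p$. Hence, $\vartheta^p(E,F) = \langle E,F\rangle$,
which implies that $H(E) = E$.

The function~$H$ acts on a set of size at most~$n$. Therefore, the set
\begin{align*}
  X := \acc(N'_{m-p}) = H^n(\acc(\bot))
\end{align*}
lies on a cycle of~$H$. This cycle contains $H(X) = E$, which is a fixed point of~$H$.
Consequently, $X = E$, as claimed.

To conclude the proof, set
\begin{align*}
  N_i &:= N'_{m-p+i} \quad\text{and}\quad P_i := P'_{m-p+i}\,, &&\text{for } 0 < i \leq p\,, \\
  R_i &:= N'_{m-p+i}\,, &&\text{for } 0 \leq i < p\,,
\end{align*}
and read the indices modulo~$p$. Then $R_i = N_i$, for $i \neq 0$, and $\acc(R_0) = \acc(N_0)$ by the claim.
The two equations in the statement are those of our system for $m-p \leq j < m$.
\end{proof}

We are now ready to fool the automaton. Let $a$~and~$g$ be as in Lemma~\ref{Lem: mistake},
choose a $-$-witness~$\sigma$ for~$g$, and set $b := g_\sigma$. Let $p$ and $N_i,P_i,R_i$ be given by
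Lemma~\ref{Lem: pumping}. We define well-formed trees~$U_i$, for $i \in \mathbb{Z}/p\mathbb{Z}$, by the equations
\begin{align*}
  U_{i+1} = b(R_i,U_i)\,.
\end{align*}
These trees are negative, as they have the core~$g$. The next lemma shows that the automaton can
nevertheless treat~$U_i$ both like~$N_i$ and like~$P_i$.

\begin{lem}\label{Lem: simulation}
$\acc(N_i) \cup \acc(P_i) \subseteq \acc(U_i)$, for all~$i$.
\end{lem}
\begin{proof}
Fix a winning strategy~$\tau$ of Automaton from some state on $N_i$~or on~$P_i$.
We describe a strategy on~$U_i$ from the same state. It maintains a \emph{shadow play} consistent with~$\tau$.
The invariant is that, whenever the actual play enters a copy of~$U_{j+1}$ in a state~$q$,
the shadow play has just entered a copy of $N_{j+1}$~or of~$P_{j+1}$ in the same state.
Initially, this holds. From such a position Automaton plays the next \emph{round} as follows.

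First, suppose that the shadow play is at $N_{j+1} = b(R_j,P_j)$. The actual play is at $b(R_j,U_j)$.
Automaton plays according to~$\tau$ and extends the shadow play by the same moves.
If the play never leaves the core, or if it enters a copy of~$R_j$, he can do so for the rest of the game and he wins.
Otherwise, the actual play enters~$U_j$ and the shadow play enters~$P_j$, which restores the invariant.

Now suppose that the shadow play is at $P_{j+1} = a(N_j,P_j)$. Let $D$~be the set of all outcomes in this copy of~$a$
of continuations of the shadow play that are consistent with~$\tau$. As $\tau$~is winning, we have
$\langle q,D\rangle \in \tp(a)$. By the choice of $a$~and~$g$, Automaton has a strategy that achieves~$D^\sharp$
from~$q$ on~$g^\sharp$. The terms $g^\sharp$~and~$b$ differ only in their variables.
So he can follow this strategy in the actual play. If no guard is reached, he wins.
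Otherwise, the play reaches a guard~$vc$ in a state~$q'$, after seeing the largest priority~$k$ in this round.
There are two cases.
\begin{itemize}
\item If $c = \sigma(v)$, the guard is the root of a copy of~$R_j$. Since $c \in C_-$, it is labelled by~$x$
  in~$g^\sharp$. Hence, $\langle x,q',k\rangle \in D$. This means that some play consistent with~$\tau$ enters~$N_j$
  in the state~$q'$. It follows that $q' \in \acc(N_j) = \acc(R_j)$, and Automaton switches to a winning strategy on~$R_j$.
\item If $c \neq \sigma(v)$, the guard is the root of a copy of~$U_j$. By definition of~$D^\sharp$,
  the set~$D$ contains $\langle x,q',k\rangle$ or $\langle y,q',k\rangle$.
  We extend the shadow play by a continuation with such an outcome. It enters $N_j$~or~$P_j$ in the state~$q'$,
  which restores the invariant.
\end{itemize}

It remains to consider plays with infinitely many rounds. In every round, the actual play and the shadow play
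see the same largest priority. So the largest priority occurring infinitely often is the same for both.
It is even, since the shadow play is consistent with~$\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: lower bound}]
Suppose that $\calA$~accepts all trees in~$K^*$. Then $q_0 \in \acc(P_0)$.
By Lemma~\ref{Lem: simulation}, it follows that $\calA$~accepts the negative tree~$U_0$.
\end{proof}

As every tree in~$K^*$ is positive, this also establishes Theorem~\ref{Thm: main}\,(d).

\section{Consequences}
\label{Sect: consequences}

Let us apply the construction to the game languages. The first consequence is that the alternation hierarchy
is strict inside a single Wadge degree.

\begin{cor}\label{Cor: strictness}
For every index~$I$ other than the B\"uchi index, there is an unambiguous regular language that is
complete co-analytic, has index~$I$, and does not have index~$\bar I$.
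\end{cor}
\begin{proof}
By Theorems \ref{Thm: strictness}~and~\ref{Thm: main}, we can take $(W_I)^*$.
\end{proof}

The exception is necessary, since a language with the B\"uchi index is analytic and therefore not
complete co-analytic. Next we answer the two questions from the introduction.

\begin{cor}\label{Cor: converse}
\begin{enumerate}
\item[(a)] There is an analytic regular language that is not recognised by any B\"uchi automaton.
  More generally, for every index~$I$, some analytic regular language does not have index~$I$.
\item[(b)] For every index~$I$, there is a regular language that is a continuous preimage of~$W_I$
  but does not have index~$I$.
\end{enumerate}
\end{cor}
\begin{proof}
(a) The language $(W_I)^*$ is co-analytic and it does not have index~$\bar I$.
So its complement is analytic and it does not have index~$I$.

(b) First, suppose that $I$~is not the B\"uchi index. By Corollary~\ref{Cor: strictness}, some complete co-analytic
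set is a continuous preimage of~$W_I$. Hence, so is every co-analytic set of trees.
In particular, this holds for $(W_{\bar I})^*$, which does not have index~$I$.
For the B\"uchi index, we use the same argument with complements: the complement of $(W_{\{0,1\}})^*$ has the
B\"uchi index, and every analytic set of trees is a continuous preimage of it. Hence, the claim follows by~(a).
\end{proof}

Since the construction is effective and works for every~$K$, it also shows that knowing the
topological complexity of a language is of no help for deciding its index.

\begin{cor}
Let $I$~be an index other than the B\"uchi index. The problem of whether a given regular language has index~$I$
is many-one reducible to its restriction to co-analytic unambiguous languages.
Dually, the problem for the B\"uchi index is reducible to its restriction to analytic languages.
\end{cor}

Finally, we return to the algebras. We use the terminology of~\cite{Blumensath20}, where $\bbT\Gamma$ denotes
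the free tree algebra over~$\Gamma$. The following statement shows that the gap does not disappear when we take into
account all languages recognised by the syntactic algebra.

\begin{cor}
For every index~$I$, there is a regular tree algebra~$\frakA$ such that
\begin{itemize}
\item every language of variable-free trees recognised by~$\frakA$ is a boolean combination of analytic sets, and
\item one of these languages has neither index~$I$ nor index~$\bar I$.
\end{itemize}
\end{cor}
\begin{proof}
Let $J$~be an index with $|I|+1$ elements and set $L := (W_J)^*$. Up to an even shift, $\bar J$~contains
both $I$~and~$\bar I$. So $L$~has neither of these two indices. Let $\frakA$~be the syntactic algebra of~$L$.
By Section~5 of~\cite{Blumensath20}, it is regular and it recognises~$L$. Its elements are the classes of the
relation that identifies $s$~and~$s'$ if $r[s] \in L \Leftrightarrow r[s'] \in L$, for all contexts~$r$.
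There are only finitely many classes of arity~$0$. Therefore, each of them is a boolean combination of finitely many
sets $\{\, s \mid r[s] \in L \,\}$. These sets are co-analytic, since $s \mapsto r[s]$ is continuous.

Every morphism $\bbT\Gamma \to \frakA$ factorises through a morphism $\psi : \bbT\Gamma \to \bbT\widehat\Sigma$,
which we obtain by choosing a representative for the image of each letter. The function~$\psi$ is continuous.
Hence, the preimage of every class of arity~$0$ is a boolean combination of analytic sets.
\end{proof}

\section{Conclusion}

We have shown that every regular language has a co-analytic counterpart with the same indices,
apart from the B\"uchi index. In particular, analytic regular languages need not be B\"uchi, and a single Wadge degree
meets every level of the alternation hierarchy from three priorities on.

The two sides of the gap come from the same feature of~$K^*$. A topological argument may evaluate the guards
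in stages and then use both the positive and the negative information it has obtained.
An automaton can only send states to the guards, and Lemma~\ref{Lem: simulation} shows that it cannot
ensure that the claims made by these states are consistent.
Any characterisation of a level of the hierarchy has to detect this obstruction, although it does not give rise
to a continuous reduction. As the obstruction is expressed in terms of finitely many types,
algebraic methods seem to be a natural tool for describing it.

Our results also separate two decision problems that might have been expected to coincide.
Whether a regular language is analytic is a different question from whether it is B\"uchi,
and we do not know if the former can be decided. Finally, the languages $K^*$ we have used are not Borel,
and our method makes no claim about Borel languages.

\appendix
\section{Binary trees}
\label{App: binary}

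The language~$K^*$ uses letters of large arity, whereas the index hierarchy is usually considered for binary trees.
The following standard coding shows that this makes no difference.

\begin{lem}
For every finite ranked alphabet, there is a homeomorphism~$f$ from the trees over this alphabet onto a closed
set of binary trees such that a language~$L$ has index~$I$ if, and only if, $f[L]$ has index~$I$.
Furthermore, if $L$~is unambiguous, so is~$f[L]$.
\end{lem}
\begin{proof}
Choose $l \geq 1$ such that we can identify the directions with distinct words in $\{0,1\}^l$.
The tree $f(t)$ carries the label $t(v)$ at the vertex coding~$v$, and a new blank label everywhere else.
The range of~$f$ is recognised by a deterministic automaton with a single even priority.

An automaton for~$L$ can be simulated on $f(t)$ by moving $l$~steps at a time, using intermediate states
of the least priority, and by checking in addition that the input is in the range of~$f$.
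For a non-deterministic automaton, the intermediate states carry the states chosen for the successors, so the
number of accepting runs does not change.

Conversely, given an automaton for $f[L]$, we unfold $l$~steps of its transition function into a single formula.
Each new state records the largest priority met during these steps and uses it as its own priority.
A move into a completely blank subtree is replaced by $\true$ or $\false$, according to whether the original automaton
accepts this subtree from the state in question. The resulting automaton recognises~$L$ and it has the same index.
\end{proof}

\end{document}
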